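\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathbb C}
\newcommand{\RE}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ome}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp point-like limit in dimension three]{Sharp rate and critical regularity in the point-like limit for the NLS equation with concentrated nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

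\begin{document}

\begin{abstract}
Cacciapuoti, Finco, Noja and Teta derived the three dimensional Schr\"odinger equation with a point nonlinearity from a nonlocal equation of range $\ve$, with an $L^2$ error $O(\ve^\de)$, $\de<1/4$. We prove that for finite energy data the error equals $c_\rho|q(t)|\ve^{1/2}+O(\ve)$, where $q$ is the charge of the limit solution, and that no other approximation of the initial datum lowers the leading term of its supremum in time. This holds for all powers and both signs before blow-up, and uniformly in time in the defocusing case. Convergence extends to all data of scaling critical regularity. The threshold is sharp: below it, for form factors with nonvanishing Fourier transform, the limit is the \emph{free} flow for a dense set of data. We also show that for strong solutions convergence is uniform up to a blow-up time exactly when the power is mass supercritical.
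\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the exact rate, and the range of validity, of the nonlocal approximation of the three dimensional Schr\"odinger equation with a nonlinearity concentrated at a point.

Fix $\ga\in\RE$ and $\mu\ge0$, and put $F(q)=\ga|q|^{2\mu}q$ and $G(x)=1/(4\pi|x|)$. The \emph{limit problem} is
\begin{equation}\label{limit}
i\partial_t\psi=-\Delta\phi,\qquad \psi=\phi+qG,\qquad \phi(t,0)=F(q(t)),\qquad\psi(0)=\psi_0 .
\end{equation}
The coefficient $q$ is called the charge. Weak and strong solutions take values, respectively, in
\begin{align*}
\EE&=\{\phi+qG\in L^2(\RE^3):\ \phi\in\dot H^1(\RE^3),\ q\in\CO\},\\
\DD&=\{\phi+qG\in\EE:\ \Delta\phi\in L^2(\RE^3),\ \phi(0)=F(q)\}.
\end{align*}
They are global if $\ga\ge0$ or $\mu<1$, and may blow up otherwise \cite{ADFT1,ADFT2,CFNT}.

Let $\rho\in\mathcal S(\RE^3)$ be radial and nonnegative with $\int\rho=1$. Set $\rho^\ve(x)=\ve^{-3}\rho(x/\ve)$ and $\ell=(\rho,G*\rho)$. The \emph{scaled problem} is
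\begin{equation}\label{scaled}
i\partial_t\psi^\ve=-\Delta\psi^\ve-\Big(q^\ve-\frac\ve\ell F(q^\ve)\Big)\rho^\ve,\qquad q^\ve=\frac\ve\ell(\rho^\ve,\psi^\ve),\qquad\psi^\ve(0)=\psi_0^\ve .
\end{equation}
It was introduced by Cacciapuoti, Finco, Noja and Teta. They proved in \cite[Theorem 1]{CFNT} that
\begin{equation}\label{old}
\sup_{0\le t\le T}\|\psi^\ve(t)-\psi(t)\|\le C\ve^\de\qquad\text{for every }\de<1/4,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Their assumptions are that $\ga\ge0$ or $\mu<1$, that $T$ is finite, that $\psi_0=\phi_0+q_0G\in\DD$, and that
\begin{equation}\label{data}
\psi_0^\ve=\phi_0+q_0\,\rho^\ve*G .
\end{equation}
We know of no published improvement of \eqref{old}; see the review \cite[Section 7]{T}. In dimension one, where no renormalization is needed, the point-like limit for $H^1$ data was treated in \cite{KK,CFNT1}. For the local, cubic, defocusing model on the line, Harrop-Griffiths, Killip and Vi\c san \cite{HKV} obtained convergence for all $L^2$ data, uniformly in time and without a rate.

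To state our results, let $H_0\ge0$ be the self-adjoint point interaction which generates \eqref{limit} for $\ga=0$, and let $\HH^s$ be the domain of $H_0^{s/2}$. Then $\HH^1=\EE$. By \cite{GMS} one has, with equivalent norms,
\begin{equation}\label{spaces}
\HH^s=H^s(\RE^3)\quad(0\le s<\tfrac12),\qquad \HH^s=H^s(\RE^3)\dotplus\CO\, e^{-|x|}G\quad(\tfrac12<s\le1).
\end{equation}
The scaling symmetry of \eqref{limit} singles out the exponent
\[
s_c=0\quad\text{if }\mu\le1,\qquad\qquad s_c=\frac{\mu-1}{2\mu}<\frac12\quad\text{if }\mu>1 .
\]
Every $\psi_0\in\HH^{s_c}$ gives rise to a maximal solution of \eqref{limit} on an interval $[0,T^*)$. It is the usual one if $\psi_0\in\EE$, and $T^*=\infty$ if $\ga\ge0$ or $\mu<1$ (Section \ref{s:limit}). We call $T$ \emph{admissible} if
\[
0<T<T^*,\qquad\text{or}\qquad \ga\ge0\ \text{ and }\ T=\infty .
\]
Finally, let $c_\rho=\|\rho*G-G\|\in(0,\infty)$. Our main result is the following.

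\begin{theorem}\label{t:main}
Let $\ga\in\RE$, $\mu\ge0$, $s_c\le s\le1$ and $\psi_0\in\HH^s$, and let $T$ be admissible. There are $c,C,\ve_0>0$ and a function $\theta(\ve)=O(\ve^s)$, which is $o(\ve^s)$ if $s<1$, with the following property. If $0<\ve<\ve_0$ and $\psi^\ve_0\in L^2(\RE^3)$ satisfies
\begin{equation}\label{close}
\|\psi_0^\ve-\psi_0\|\le c\,\ve^{s_c},
\end{equation}
then
\begin{equation}\label{main}
\sup_{0\le t<T}\|\psi^\ve(t)-\rho^\ve*\psi(t)\|\le C\|\psi_0^\ve-\rho^\ve*\psi_0\|+\theta(\ve).
\end{equation}
Moreover:
\begin{enumerate}[i)]
\item If $s<1/2$, then under \eqref{close} also
\[
\sup_{0\le t<T}\|\psi^\ve(t)-\psi(t)\|\le C\|\psi_0^\ve-\psi_0\|+\theta(\ve).
\]
\item If $s>1/2$ and $\psi_0^\ve$ is given by \eqref{data}, then, uniformly in $0\le t<T$,
\[
\|\psi^\ve(t)-\phi(t)-q(t)\rho^\ve*G\|=O(\ve^s),
\]
and consequently
\begin{equation}\label{exact}
\|\psi^\ve(t)-\psi(t)\|=c_\rho|q(t)|\,\ve^{1/2}+O(\ve^s).
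\end{equation}
\item If $s>1/2$, then for every family $\psi_0^\ve\in L^2(\RE^3)$,
\[
\liminf_{\ve\to0}\ \ve^{-1/2}\sup_{0\le t<T}\|\psi^\ve(t)-\psi(t)\|\ge c_\rho\sup_{0\le t<T}|q(t)| .
\]
\end{enumerate}
\end{theorem}

Since $\DD\subset\HH^1$, the optimal exponent in \eqref{old} is $1/2$. For $\mu\le1$, Theorem \ref{t:main} gives $\psi^\ve\to\psi$ whenever $\psi^\ve_0\to\psi_0$ in $L^2$, with no further condition on the data. For $\ga<0$ the value $T=\infty$ cannot in general be allowed (Remark \ref{r:standing}). At a finite endpoint $T^*$ the answer depends on the power.

\begin{theorem}\label{t:blowup}
Let $\psi_0\in\DD$ with $T^*<\infty$, so that $\ga<0$ and $\mu\ge1$, and let $\|\psi^\ve_0-\psi_0\|=o(\ve^{s_c})$. Then
\[
\lim_{\ve\to0}\ \sup_{0\le t<T^*}\|\psi^\ve(t)-\psi(t)\|=0\qquad\text{if and only if}\qquad\mu>1 .
\]
\end{theorem}

Our last result shows that neither $s\ge s_c$ nor the exponent in \eqref{close} can be relaxed. We write $U(t)=e^{it\Delta}$ for the free group.

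\begin{theorem}\label{t:free}
Let $\ga\ne0$, $\mu>1$ and $0\le s<s_c$, and assume that $\hat\rho$ has no zeros (for instance, $\rho$ is a Gaussian). Let $\psi_0^\ve$ be bounded in $H^s(\RE^3)$ and converge to $\psi_0$ in $L^2(\RE^3)$. Suppose that, for some $\kappa>0$ and all small $\ve$,
\begin{equation}\label{large}
|q^\ve(0)|^{2\mu+2}\ge\ve^{2s-2-\kappa}.
\end{equation}
Then $\sup_{0\le t\le T}\|\psi^\ve(t)-U(t)\psi_0\|\to0$ for every finite $T$.
\end{theorem}

The inequality $s<s_c$ is equivalent to $(s-\frac12)(2\mu+2)<2s-2$, so there are two simple ways to meet the hypotheses.
\begin{itemize}
\item Take $\psi_0\in\DD$ with $q_0\neq0$, $0<s<s_c$ and $\psi_0^\ve=\psi_0+\ve^{s+3/2}\rho^\ve$. Then $q^\ve(0)$ has size $\ve^{s-1/2}$. Although $\|\psi_0^\ve-\psi_0\|=O(\ve^s)$, the limit is the free flow and does not solve \eqref{limit}.
\item Take $\psi^\ve_0=\psi_0=\chi+A|x|^{s'-3/2}e^{-|x|^2}$, with $\chi\in\mathcal S(\RE^3)$, $A\ne0$ and $s'$ slightly larger than $s$. Then $q^\ve(0)$ has size $\ve^{s'-1/2}$. These data do not depend on $\ve$ and are dense in $H^s(\RE^3)$.
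\end{itemize}

We now describe the proofs. In \cite{CFNT} both flows are expanded around $U(t)$, and the remainders involve derivatives of $q^\ve$ whose bounds diverge as $\ve\to0$. We expand instead around the whole linear part of \eqref{scaled}, which we diagonalize explicitly by a wave operator. (Wave operators for shrinking resonant local potentials are studied in \cite{DMSY}.) The two charges then solve equations of the same form,
\[
q+K_0*F(q)=f,\qquad\qquad q^\ve+K_\ve*F(q^\ve)=f^\ve,
\]
with $|K_\ve(t)|\le Ct^{-1/2}$ and $\|K_\ve-K_0\|_{L^1(0,\infty)}\le C\ve$. No divergent term is left, and neither energy estimates nor derivatives of $q^\ve$ are needed. The term of order $\ve^{1/2}$ in \eqref{exact} comes only from the smearing of $G$.

We compare the two equations in critical Lebesgue spaces in time, as is done for the one dimensional limit model in \cite{AFH,HKV}. For $\ga>0$, the global bounds rest on the positivity of the Abel kernel, which is the key observation of \cite{HKV}. We apply it to differences of solutions by a sector argument familiar from the complex Ginzburg--Landau equation \cite{OY}. Theorem \ref{t:blowup} uses a localized virial estimate in the manner of \cite{MRS}, and its negative part is the analogue of a result of \cite{MT}.

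In Theorem \ref{t:free}, a vanishing amount of mass stays trapped at the origin. It makes the effective coupling so large that the rest of the wave no longer sees the zero energy resonance. The proof combines modulation and local decay, a scheme which goes back to \cite{SW}.

Some questions remain open here. We obtain no rate in Theorem \ref{t:blowup}, we do not describe $\psi^\ve$ after $T^*$, and we do not know whether the assumption on $\hat\rho$ in Theorem \ref{t:free} is necessary.

The paper is organized as follows. Section \ref{s:prel} contains notation and two technical lemmata. Section \ref{s:limit} treats the limit problem and Section \ref{s:scaled} the scaled problem. In Section \ref{s:charge} we compare the charges. Theorems \ref{t:main} and \ref{t:blowup} are proved in Section \ref{s:conv}, and Theorem \ref{t:free} in Section \ref{s:free}.

\section{Notation and preliminaries}\label{s:prel}

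We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product, antilinear in the first entry, of both $L^2(\RE^3)$ and $L^2(\RE_+)$. Constants never depend on $\ve$. We put
\[
m_\ve(k)=\min\{1,\ve k\},\qquad k>0 .
\]

\subsection{Fourier transform and Sobolev spaces}
For a function of time we set $\tilde g(z)=\int e^{izt}g(t)\dd t$. The symbol $\dot H^\nu$ without a domain refers to the time variable, with norm $\||\ome|^\nu\tilde g\|_{L^2(\RE)}$. For $0\le s<1/2$ the Sobolev embeddings read
\begin{equation}\label{sob}
\dot H^{\frac14+\frac s2}\subset L^{p(s)},\qquad L^{r(s)}\subset\dot H^{\frac s2-\frac14},\qquad \frac1{p(s)}=\frac14-\frac s2,\quad\frac1{r(s)}=\frac34-\frac s2 .
\end{equation}
For $|\nu|<1/2$, multiplication by the characteristic function of an interval is bounded on $\dot H^\nu$, uniformly in the interval. This is the boundedness of the Hilbert transform on $L^2(|\ome|^{2\nu}\mathrm d\ome)$. By density, $t\mapsto\one_{(0,t)}g$ is then continuous from $[0,\infty]$ to $\dot H^\nu$ for every $g\in\dot H^\nu$.

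For $u\in L^2(\RE_+)$ let $\Gamma u(t)=\int_0^\infty e^{-ik^2t}u(k)\dd k$. The substitution $\ome=k^2$ gives, for $s\ge0$,
\begin{equation}\label{trace}
\|\Gamma u\|_{\dot H^{1/4+s/2}}=\sqrt2\,\pi\|k^su\|,\qquad\|k^s\tilde g(k^2)\|\le\|g\|_{\dot H^{s/2-1/4}} .
\end{equation}

Convolution kernels in time are understood to vanish for $t<0$. The basic one is
\[
K_0(t)=4\sqrt{\pi i}\;t^{-1/2},\qquad\tilde K_0(z)=4\pi i/\sqrt z ,
\]
where $\Im z\ge0$ and $\sqrt z$ lies in the closed first quadrant. If $b(k)=\int_\RE e^{ikx}j(x)\dd x$ is an even Schwartz function, we put $K[b]=8i\,\Gamma b$ for $t>0$. The formulas for the free propagator and the free resolvent on the line give
\begin{equation}\label{Kb}
\begin{aligned}
K[b](t)&=K_0(t)\int_\RE j(x)e^{ix^2/4t}\dd x,\\
\widetilde{K[b]}(z)&=8\int_0^\infty\frac{b(k)}{k^2-z}\dd k=\tilde K_0(z)\int_\RE j(x)e^{i\sqrt z|x|}\dd x .
\end{aligned}
\end{equation}
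In particular, the convolutions with $K_0$ and with $K[b(\ve\,\cdot)]$ map $\dot H^{-1/4}$ to $\dot H^{1/4}\subset L^4$, uniformly in $\ve$.

\subsection{Radial functions}
For both \eqref{limit} and \eqref{scaled}, the component of the solution orthogonal to the radial functions evolves by $U(t)$ and does not affect the charge. We take this as part of the definition of the limit flow for rough data. In Sections \ref{s:limit}--\ref{s:charge} all data are therefore radial. We use the cosine and sine transforms
\[
W_0u(x)=\frac1{\pi\sqrt2}\int_0^\infty\frac{\cos k|x|}{|x|}u(k)\dd k,\qquad Su(x)=\frac1{\pi\sqrt2}\int_0^\infty\frac{\sin k|x|}{|x|}u(k)\dd k ,
\]
which are unitary from $L^2(\RE_+)$ onto $L^2_{\rm rad}(\RE^3)$. They transform multiplication by $k^2$ into $H_0$ and $-\Delta$, respectively. Thus $W_0u\in\HH^s$ if and only if $(1+k)^su\in L^2$. For $s>1/2$ the charge of $W_0u$ is $\sqrt8\int_0^\infty u\dd k$.

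\subsection{Technical lemmata}
Let $I^{1/2}g(t)=\int_0^t(t-t')^{-1/2}g(t')\dd t'$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\|I^{1/2}(Vd)\|_{L^p}\le C_p\|V\|_{L^2}\|d\|_{L^p},\qquad2<p<\infty .
\end{equation}

\begin{lemma}\label{l:gronwall}
Let $2<p<\infty$, $0\le V\in L^2(0,T)$, $Y\in L^p(0,T)$ and $d\in L^4(0,T)$. If $|d|\le|Y|+I^{1/2}(V|d|)$, then $\|d\|_{L^p(0,T)}\le C\|Y\|_{L^p(0,T)}$. The constant depends only on $p$ and on an upper bound for $\|V\|_{L^2}$.
\end{lemma}
\begin{proof}
Divide $(0,T)$ into at most $1+4C_p^2\|V\|_{L^2}^2$ intervals $(t_{j-1},t_j)$ on each of which the $L^2$ norm of $V$ is at most $1/(2C_p)$. If $d\in L^p$, then \eqref{HLS} gives
\[
\|d\|_{L^p(0,t_j)}\le2\|Y\|_{L^p}+2C_p\|V\|_{L^2}\|d\|_{L^p(0,t_{j-1})},
\]
and the claim follows by induction.

In general, let $\mathcal A=I^{1/2}V$. The case just proved, applied to partial sums, gives $\|\sum_{n\ge0}\mathcal A^n|Y|\|_{L^p}\le C\|Y\|_{L^p}$. In the same way $\sum_n\mathcal A^n|d|\in L^4$, so $\mathcal A^n|d|\to0$ almost everywhere. Iterating the hypothesis, we get $|d|\le\sum_n\mathcal A^n|Y|$.
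\end{proof}

We set $p_c=p(s_c)=4\max\{1,\mu\}$ and $X_T=L^4(0,T)\cap L^{p_c}(0,T)$. We shall often use
\begin{equation}\label{lip}
\begin{gathered}
|F(q_1)-F(q_2)|\le C(|q_1|^{2\mu}+|q_2|^{2\mu})|q_1-q_2|,\\
\||q|^{2\mu}\|_{L^2(0,T)}\le T^{(1-\mu)_+/2}\|q\|_{L^{p_c}(0,T)}^{2\mu}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:sector}
Let $\ga>0$, $T<\infty$ and $q_1,q_2\in X_T$. Put $d=q_1-q_2$ and $w=\one_{(0,T)}(F(q_1)-F(q_2))$. Then, with $C$ depending only on $\mu$,
\[
\int_0^T|w||d|\dd t+\|w\|_{\dot H^{-1/4}}^2\le C\Big|\int_0^T\bar w\,(d+K_0*w)\dd t\Big| .
\]
\end{lemma}
\begin{proof}
By \eqref{lip}, $w\in L^{4/3}$, so all terms are finite. The real differential of $F$ at $q$ is symmetric, with eigenvalues $\ga|q|^{2\mu}$ and $(2\mu+1)\ga|q|^{2\mu}$. Averaging it over the segment from $q_2(t)$ to $q_1(t)$, we find $\Re(\bar wd)\ge|w||d|/(2\mu+1)$. Hence
\[
|\arg(\bar wd)|\le\vartheta:=\arccos\frac1{2\mu+1}<\frac\pi2 .
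\]
Next, $\int\bar w\,(K_0*w)\dd t=\frac1{2\pi}\int\tilde K_0|\tilde w|^2\dd\ome$, and $\tilde K_0(\ome)$ has modulus $4\pi|\ome|^{-1/2}$ and argument $0$ or $\pi/2$. Both integrands thus lie in the sector $-\vartheta\le\arg\le\pi/2$, whose opening is less than $\pi$. Projecting on its bisector proves the claim.
\end{proof}

\section{The limit problem}\label{s:limit}

For a radial solution of \eqref{limit}, the function $\Psi(t,r)=\sqrt{4\pi}\,r\psi(t,r)$ solves
\begin{equation}\label{halfline}
i\partial_t\Psi=-\Psi''\quad(r>0),\qquad q=\sqrt{4\pi}\,\Psi(t,0),\qquad\Psi'(t,0)=\sqrt{4\pi}\,F(q).
\end{equation}
In terms of $u=W_0^*\psi$, this says that $i\partial_tu=k^2u+\sqrt8F(q)$ and $q=\sqrt8\int u\dd k$. Writing $g_t=\one_{(0,t)}F(q)$, we obtain
\begin{gather}
q+K_0*F(q)=f,\qquad f:=\sqrt8\,\Gamma u_0,\label{charge}\\
u(t,k)=e^{-ik^2t}\big(u_0(k)-i\sqrt8\,\tilde g_t(k^2)\big).\label{duhamel}
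\end{gather}
For $\psi_0\in\HH^{s_c}$, a \emph{solution} on $[0,T]$ is a function $\psi=W_0u$ given by \eqref{charge}--\eqref{duhamel} with $q\in X_T$. The solutions of \cite{ADFT1,CFNT} have continuous charge, so they are solutions in this sense.

\begin{proposition}\label{p:local}
For $\psi_0\in\HH^{s_c}$ there is a unique maximal solution on an interval $[0,T^*)$, and it conserves the mass $\|\psi\|^2$. If $T^*<\infty$, then $q\notin L^{p_c}(0,T^*)$. If $\mu<1$, then $T^*=\infty$. If $\mu=1$ and $T^*<\infty$, then the orbit of $\psi$ is not precompact in $L^2$.
\end{proposition}
\begin{proof}
By \eqref{sob} and \eqref{trace}, $f\in X_\infty$. By \eqref{HLS} and \eqref{lip}, the map $q\mapsto f-K_0*F(q)$ is a contraction on the ball of radius $2\|f\|_{X_T}$ in $X_T$ as soon as $T^{(1-\mu)_+/2}\|f\|_{X_T}^{2\mu}$ is small. Uniqueness follows from Lemma \ref{l:gronwall}.

If $t_0<\infty$ and $q\in L^{p_c}(0,t_0)$, the same lemma gives $q\in X_{t_0}$. The equation can then be restarted at $t_0$, because its new source
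\begin{equation}\label{restart}
f(t)-(K_0*g_{t_0})(t)=\sqrt8\,\big(\Gamma u(t_0)\big)(t-t_0),\qquad t>t_0,
\end{equation}
lies in $L^4\cap L^{p_c}$ by \eqref{HLS}.

Since $\Im\int\bar g_t\,(K_0*g_t)=4\|\tilde g_t(k^2)\|^2$, formula \eqref{duhamel} gives
\[
\|u(t)\|^2-\|u_0\|^2=-2\Im\int\bar g_t\,(f-K_0*g_t)=-2\Im\int_0^t\overline{F(q)}\,q=0 .
\]
Finally, the local existence time is uniform on bounded subsets of $L^2$ if $\mu<1$, and on compact subsets if $\mu=1$. Together with \eqref{restart}, this proves the last two claims.
\end{proof}

Next we prove the regularity of $F(q)$ which determines the rate of convergence.

\begin{proposition}\label{p:reg}
Let $s_c\le s\le1$ and $\psi_0\in\HH^s$. If $\ga\ge0$, then $T^*=\infty$. For every admissible $T$,
\[
q\in X_T,\qquad g_T\in\dot H^{-1/4}\cap\dot H^{s/2-1/4},\qquad\sup_{t<T}\|\psi(t)\|_{\HH^s}<\infty .
\]
If $s>1/2$, then $q$ is continuous and $q(t)$ is the charge of $\psi(t)$.
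\end{proposition}
\begin{proof}
The case $\ga=0$ is trivial. The bound in $\HH^s$ follows from the claim on $g_T$ by \eqref{trace} and \eqref{duhamel}.

\emph{Step 1: $s<1/2$ and $T<T^*$.} Here $|q|^{2\mu}\in L^2(0,T)$ and $f\in L^{p(s)}$, so $q\in L^{p(s)}(0,T)$ by Lemma \ref{l:gronwall}. Hence $g_T\in L^{4/3}\cap L^{r(s)}$, and \eqref{sob} applies.

\emph{Step 2: $s<1/2$ and $\ga>0$.} Let $T<T^*$. The constants in this step do not depend on $T$. Lemma \ref{l:sector} with $q_2=0$, together with \eqref{charge}, gives
\begin{equation}\label{global}
\int_0^T|q|^{2\mu+2}\dd t+\|g_T\|^2_{\dot H^{-1/4}}+\|q\|_{L^4(0,T)}^2\le C\|u_0\|^2 .
\end{equation}
This suffices if $s=0$, so let $s>0$. Extend $q$ by zero to $t<0$. Put $f_+=\one_{(0,\infty)}f$ and $D(h)=\|f_+-f_+(\cdot-h)\|_{\dot H^{1/4}}$. Since $f_+\in\dot H^{1/4+s/2}$,
\begin{equation}\label{Dh}
\sup_{h>0}\frac{D(h)^2}{h^s}+\int_0^\infty\frac{D(h)^2}{h^{1+s}}\dd h<\infty .
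\end{equation}
The translate $q(\cdot-h)$ solves \eqref{charge} with source $f_+(\cdot-h)$. So Lemma \ref{l:sector} and \eqref{charge} give
\begin{equation}\label{transl}
\big\|\one_{(0,T)}\big(F(q)-F(q(\cdot-h))\big)\big\|_{\dot H^{-1/4}}+\|q-q(\cdot-h)\|_{L^4(0,T)}\le CD(h).
\end{equation}
By \eqref{Dh} it follows that
\[
\iint_{t'<t<T}\frac{|q(t)-q(t')|^4}{|t-t'|^{1+2s}}\dd t\dd t'\le C\int_0^\infty\frac{D(h)^4}{h^{1+2s}}\dd h<\infty .
\]
For compactly supported functions on $\RE$, the $W^{s/2,4}$ Gagliardo seminorm controls the $L^{p(s)}$ norm \cite[Theorem 6.5]{DPV}. Applying this to the even reflection of $q$ about $T$, we obtain $\|q\|_{L^{p(s)}(0,T)}\le C$. Since $4\le p_c\le p(s)$, we conclude that $T^*=\infty$ and $q\in X_\infty$.

Letting $T\to\infty$ in \eqref{global} and \eqref{transl}, we get $g_\infty\in\dot H^{-1/4}$ and $\|g_\infty-g_\infty(\cdot-h)\|_{\dot H^{-1/4}}\le CD(h)$. Squaring and integrating against $h^{-1-s}\mathrm dh$ shows that $g_\infty\in\dot H^{s/2-1/4}$.

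\emph{Step 3: $s\ge1/2$.} The previous steps apply to every exponent in $[s_c,1/2)$. Using \eqref{global} if $T=\infty$, we get $q\in L^p(0,T)$ for $2\mu+2\le p<\infty$. Therefore $g_T\in L^p$ for $\frac{2\mu+2}{2\mu+1}\le p<\infty$. In particular $g_T\in L^2$, which settles $s=1/2$.

If $s>1/2$, then $f$ is bounded and continuous, so $q=f-K_0*g_T$ is continuous. If $\mu>0$, it is also bounded, because $K_0\in L^{3/2}+L^{2\mu+2}$. Thus $F$ is Lipschitz on the range of $\one_{(0,T)}q$; for $\mu=0$ this is obvious. By \eqref{charge}, $\one_{(0,T)}q\in\dot H^{1/4}$. Comparing Gagliardo seminorms gives $g_T\in\dot H^{1/4}$, and the claim on $g_T$ follows by interpolation. Letting $t\downarrow t_0$ in \eqref{restart} shows that $q(t_0)=\sqrt8\int u(t_0,k)\dd k$.
\end{proof}

For $s\le s'\le1$ and admissible $T$ we define
\[
\Theta_{s'}(\ve)=\|m_\ve^{s'}u_0\|+\sup_{t\le T}\big\||\ome|^{-1/4}m_\ve(|\ome|^{1/2})^{s'}\tilde g_t\big\|_{L^2(\RE)},\qquad\Theta=\Theta_1 .
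\]
The ratio $m_\ve(k)^{s'}/(\ve k)^s$ is at most $1$, and it tends to zero pointwise if $s'>s$. The set $\{g_t:t\le T\}$ is compact in $\dot H^{s/2-1/4}$. Using also \eqref{duhamel}, we conclude that
\begin{equation}\label{Theta}
\sup_{t<T}\|m_\ve^{s'}u(t)\|\le C\Theta_{s'}(\ve)=O(\ve^s),\qquad\Theta_{s'}(\ve)=o(\ve^s)\ \text{ if }s'>s .
\end{equation}
In particular $\Theta(\ve)=o(\ve^{s_c})$.

\section{The scaled problem}\label{s:scaled}

We write \eqref{scaled} as
\[
i\partial_t\psi^\ve=H_\ve\psi^\ve+F(q^\ve)\frac\ve\ell\rho^\ve,\qquad H_\ve=-\Delta-\frac\ve\ell(\rho^\ve,\cdot)\rho^\ve .
\]
The nonlinearity is Lipschitz on bounded subsets of $L^2$ and the mass is conserved. So every $\psi_0^\ve\in L^2$ gives a unique global solution in $C([0,\infty),L^2)$, and $q^\ve$ is continuous.

To diagonalize $H_\ve$, let $\varrho(k)=\int\rho(x)\frac{\sin k|x|}{k|x|}\dd x$, which is the Fourier transform of $\rho$ normalized by $\varrho(0)=1$. For $\Im k\ge0$ let $G_k=e^{ik|x|}G$ and
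\[
M(k)=\ell-(\rho,G_k*\rho)=\int_{\RE^3}(\rho*\rho)(x)\frac{1-e^{ik|x|}}{4\pi|x|}\dd x .
\]
Since $\rho\ge0$, we have $\Re M(k)>0$ for $k\ne0$. Moreover $M(k)=-ik/4\pi+O(|k|^2)$ at the origin. On the real axis $M$ has bounded derivatives of all orders, tends to $\ell$ at infinity, and satisfies $M(-k)=\overline{M(k)}$. Consequently
\[
\beta(k)=\frac{k\varrho(k)}{4\pi iM(k)}
\]
is a Schwartz function on $\RE$, with $\beta(0)=1$ and $|\beta|^2$ even. We write $\beta_\ve(k)=\beta(\ve k)$ and $\varrho_\ve(k)=\varrho(\ve k)$.

\begin{proposition}\label{p:diag}
The operator
\[
W_\ve u=\rho^\ve*W_0(\beta_\ve u)+iS\big((\beta_\ve\varrho_\ve-1)u\big)
\]
is unitary from $L^2(\RE_+)$ onto $L^2_{\rm rad}(\RE^3)$. It satisfies $W_\ve^*H_\ve W_\ve=k^2$, $W_\ve^*(\frac\ve\ell\rho^\ve)=\sqrt8\,\bar\beta_\ve$ and
\begin{equation}\label{WW}
\|W_\ve u-\rho^\ve*W_0u\|\le C\|m_\ve u\| .
\end{equation}
\end{proposition}
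\begin{proof}
Bound \eqref{WW} follows from $|\beta_\ve-1|+|\beta_\ve\varrho_\ve-1|\le Cm_\ve$. For the other claims we may take $\ve=1$, because
\begin{equation}\label{dilation}
W_\ve\big(\ve^{1/2}u(\ve\,\cdot)\big)(x)=\ve^{-3/2}(W_1u)(x/\ve)
\end{equation}
and $H_\ve$ is the corresponding dilation of $\ve^{-2}H_1$.

For $\Im z>0$, a direct computation gives
\begin{equation}\label{res}
(H_1-z)^{-1}\rho=\frac\ell{M(\sqrt z)}\,G_{\sqrt z}*\rho .
\end{equation}
Hence $(\rho,(H_1-z)^{-1}\rho)=\ell^2/M(\sqrt z)-\ell$. This function extends continuously to $\RE\setminus\{0\}$ and is $O(|z|^{-1/2})$ at the origin. So the spectral measure of $\rho$ for $H_1$ is absolutely continuous. On the orthogonal complement of the cyclic subspace of $\rho$, the operator $H_1$ agrees with $-\Delta$. Thus $H_1$ has purely absolutely continuous spectrum.

By the Kato--Rosenblum theorem \cite[Theorem XI.8]{RS}, the wave operators of a trace class perturbation exist and are complete. Therefore $\mathcal W=\text{s-}\lim_{t\to-\infty}e^{itH_1}U(t)$ is unitary. It intertwines $-\Delta$ with $H_1$ and commutes with rotations.

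Let $u\in C_c^\infty(0,\infty)$. Writing the limit as an Abel limit and using \eqref{res}, we get
\begin{align*}
\mathcal WSu&=Su+\frac i\ell\lim_{\de\downarrow0}\int_{-\infty}^0e^{\de t}\,(\rho,U(t)Su)\,e^{itH_1}\rho\dd t\\
&=Su+\frac1{\pi\sqrt2\,\ell}\lim_{\de\downarrow0}\int_0^\infty k\varrho(k)u(k)\,(H_1-k^2-i\de)^{-1}\rho\dd k
=\frac1{\pi\sqrt2}\int_0^\infty\varphi_k\,u(k)\dd k ,
\end{align*}
where the last limit is identified in $\mathcal S'$ and
\[
\varphi_k=\frac{\sin k|x|}{|x|}+4\pi i\beta(k)\,G_k*\rho .
\]
Since $4\pi G_k*\rho=\rho*\frac{\cos k|x|}{|x|}+i\varrho(k)\frac{\sin k|x|}{|x|}$, this says that $W_1=-i\mathcal WS$. Finally,
\[
(\rho,\varphi_k)=k\varrho+4\pi i\beta(\ell-M)=4\pi i\ell\beta ,
\]
so $\ell^{-1}(\rho,W_1u)=\sqrt8\int\beta u\dd k$.
\end{proof}

Put $u^\ve=W_\ve^*\psi^\ve$, $g^\ve_t=\one_{(0,t)}F(q^\ve)$ and $K_\ve=K[|\beta_\ve|^2]$. By Proposition \ref{p:diag}, the scaled problem becomes
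\begin{equation}\label{ueq}
i\partial_tu^\ve=k^2u^\ve+\sqrt8\,\bar\beta_\ve F(q^\ve),\qquad q^\ve=\sqrt8\int_0^\infty\beta_\ve u^\ve\dd k .
\end{equation}
Hence
\begin{gather}
q^\ve+K_\ve*F(q^\ve)=\sqrt8\,\Gamma(\beta_\ve u_0^\ve),\label{chargeeps}\\
u^\ve(t,k)=e^{-ik^2t}\big(u^\ve_0(k)-i\sqrt8\,\bar\beta_\ve(k)\,\tilde g^\ve_t(k^2)\big).\label{duhameleps}
\end{gather}
We apply \eqref{Kb} to $b=|\beta|^2$, for which $\int j=1$, and rescale. This gives
\begin{equation}\label{kernel}
\begin{gathered}
|K_\ve(t)|\le Ct^{-1/2},\qquad|K_\ve(t)-K_0(t)|\le Ct^{-1/2}\min\{1,\ve^2/t\},\\
|\tilde K_\ve(\ome)-\tilde K_0(\ome)|\le C|\ome|^{-1/2}m_\ve(|\ome|^{1/2}).
\end{gathered}
\end{equation}

\section{Estimates on the regularized charge}\label{s:charge}

In this section we compare \eqref{charge} and \eqref{chargeeps}. We write $\de_\ve=\|u_0^\ve-u_0\|$.

\begin{proposition}\label{p:charge}
Let $s_c\le s\le1$ and $\psi_0\in\HH^s$, and let $T$ be admissible. There are $c,C,\ve_0>0$ such that, if $\ve<\ve_0$ and $\de_\ve\le2c\,\ve^{s_c}$, then
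\[
\sup_{t<T}\|g_t^\ve-g_t\|_{\dot H^{-1/4}}\le C\big(\de_\ve+\Theta(\ve)\big).
\]
\end{proposition}
\begin{proof}
We may assume $\ga\ne0$. Let $t_1<T$, $d=q^\ve-q$ and $w=g^\ve_{t_1}-g_{t_1}$. On $(0,t_1)$ we have
\begin{equation}\label{diff}
d+K_\ve*w=Y^\ve:=\sqrt8\,\Gamma(\beta_\ve u_0^\ve-u_0)-(K_\ve-K_0)*g_T .
\end{equation}
We use \eqref{trace}, \eqref{kernel}, the bound $k^{s_c}|\beta_\ve|\le C\ve^{-s_c}$, and dominated convergence based on Proposition \ref{p:reg}. They give
\begin{equation}\label{Y}
\|Y^\ve\|_{\dot H^{1/4}}\le C\big(\de_\ve+\Theta(\ve)\big),\qquad\|Y^\ve\|_{\dot H^{1/4+s_c/2}}\le C\ve^{-s_c}\de_\ve+o(1).
\end{equation}
We claim that, for small $\ve$, the assumption $\|d\|_{L^{p_c}(0,t_1)}\le1$ implies
\begin{equation}\label{boot}
\|d\|_{L^{p_c}(0,t_1)}\le C\|Y^\ve\|_{\dot H^{1/4+s_c/2}},\qquad\|w\|_{\dot H^{-1/4}}\le C\|Y^\ve\|_{\dot H^{1/4}},
\end{equation}
with $C$ independent of $t_1$ and $c$. Granting this, we choose $c$ and $\ve_0$ so small that, by \eqref{Y}, the first bound in \eqref{boot} is at most $1/2$. By continuity in $t_1$, the assumption then holds for all $t_1<T$, and the second bound proves the proposition. To prove the claim, put $V=|q|^{2\mu}+|q^\ve|^{2\mu}$.

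\emph{Case 1: $T<\infty$ or $\mu\ge1$.} By \eqref{lip} and Proposition \ref{p:reg}, $\|V\|_{L^2(0,t_1)}\le C$. By \eqref{diff} and \eqref{kernel}, $|d|\le|Y^\ve|+CI^{1/2}(V|d|)$. Lemma \ref{l:gronwall} with $p=p_c$ gives the first bound. With $p=4$ it gives
\[
\|w\|_{L^{4/3}}\le C\|V\|_{L^2(0,t_1)}\|d\|_{L^4(0,t_1)}\le C\|Y^\ve\|_{L^4},
\]
and the second bound follows from \eqref{sob}.

\emph{Case 2: $T=\infty$, $\ga>0$ and $\mu<1$.} Now $s_c=0$, $p_c=4$ and $\|V\|_{L^{2/\mu}(0,t_1)}\le C$. From $|w|^2\le CV|w||d|$ and H\"older's inequality,
\[
\|w\|_{L^{4/(2+\mu)}}^2\le C\int_0^{t_1}|w||d|\dd t .
\]
By \eqref{kernel}, $\|K_\ve-K_0\|_{L^{2/(2-\mu)}(0,\infty)}\le C\ve^{1-\mu}$. So Young's inequality gives
\[
\Big|\int\bar w\,\big((K_\ve-K_0)*w\big)\dd t\Big|\le C\ve^{1-\mu}\int_0^{t_1}|w||d|\dd t .
\]
We insert $d+K_0*w=Y^\ve-(K_\ve-K_0)*w$ in Lemma \ref{l:sector} and obtain
\[
\int_0^{t_1}|w||d|\dd t+\|w\|^2_{\dot H^{-1/4}}\le C\|w\|_{\dot H^{-1/4}}\|Y^\ve\|_{\dot H^{1/4}}+C\ve^{1-\mu}\int_0^{t_1}|w||d|\dd t .
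\]
For small $\ve$ the last term is absorbed, which proves the second bound in \eqref{boot}. The first then follows from \eqref{diff}.
\end{proof}

\section{Convergence to the limit dynamics}\label{s:conv}

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the components orthogonal to the radial functions, the norms of $\psi^\ve-\rho^\ve*\psi$ and of $\psi^\ve-\psi$ are constant in time. So it suffices to prove \eqref{main} and i) for radial data.

We have $\de_\ve=\|\psi_0^\ve-W_\ve u_0\|$, so by \eqref{WW}
\[
\de_\ve\le\|\psi_0^\ve-\rho^\ve*\psi_0\|+C\Theta(\ve).
\]
Since $\psi_0\in H^{s_c}(\RE^3)$, we have $\|\rho^\ve*\psi_0-\psi_0\|=o(\ve^{s_c})$. Hence \eqref{close} implies $\de_\ve\le2c\,\ve^{s_c}$ for small $\ve$. By \eqref{duhamel} and \eqref{duhameleps},
\begin{equation}\label{udiff}
e^{ik^2t}(u^\ve-u)=(u_0^\ve-u_0)-i\sqrt8\,\bar\beta_\ve\,(\tilde g^\ve_t-\tilde g_t)(k^2)-i\sqrt8\,(\bar\beta_\ve-1)\,\tilde g_t(k^2).
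\end{equation}
Proposition \ref{p:charge} and \eqref{trace} give $\|u^\ve(t)-u(t)\|\le C(\de_\ve+\Theta(\ve))$. By \eqref{WW} and \eqref{Theta},
\[
\|\psi^\ve(t)-\rho^\ve*\psi(t)\|\le\|u^\ve(t)-u(t)\|+C\|m_\ve u(t)\|\le C\big(\de_\ve+\Theta(\ve)\big).
\]
This proves \eqref{main}.

i) Fix $s<s'<1/2$. We split $u(t)$ at $k=1/\ve$ and use $\HH^{s'}=H^{s'}(\RE^3)$ for the low frequency part. This gives
\[
\|\rho^\ve*\psi(t)-\psi(t)\|\le C\big(\ve^{s'}\|u(t)\|+\|m_\ve^{s'}u(t)\|\big).
\]
By \eqref{Theta} this is $o(\ve^s)$ uniformly in $t<T$. So i) follows from \eqref{main} after enlarging $\theta$.

ii) Since $(1-e^{-|x|})G\in\dot H^1(\RE^3)$, Proposition \ref{p:reg} and \eqref{spaces} show that $\phi(t)$ is bounded in $H^s(\RE^3)+\dot H^1(\RE^3)$. Therefore
\begin{equation}\label{phi}
\sup_{t<T}\|\rho^\ve*\phi(t)-\phi(t)\|\le C\ve^s .
\end{equation}
By scaling, $\|\rho^\ve*G-G\|=c_\rho\ve^{1/2}$. As $s_c<1/2$, the data \eqref{data} satisfy \eqref{close} for small $\ve$. By \eqref{phi} they also satisfy $\|\psi_0^\ve-\rho^\ve*\psi_0\|\le C\ve^s$. Both claims now follow from \eqref{main} and \eqref{phi}.

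iii) Passing to radial parts does not increase the error, so we take radial data. Choose a sequence $\ve\to0$ which realizes the lower limit; we may assume that this is finite. Then $\|\psi_0^\ve-\psi_0\|=O(\ve^{1/2})$, so $\de_\ve=O(\ve^{1/2})$ and Proposition \ref{p:charge} applies.

Let $b\in C_c^\infty(0,\infty)$ with $\|b\|=1$. Put $b_\ve=b(\ve\,\cdot)$ and $Z^\ve=W_\ve(\ve^{1/2}b_\ve)$, which is a unit vector. By \eqref{WW} and \eqref{phi},
\[
\psi^\ve-\psi=W_\ve(u^\ve-u)+q\,(\rho^\ve*G-G)+O_{L^2}(\ve^s).
\]
The last term of \eqref{udiff} is also $O_{L^2}(\ve^s)$. Using \eqref{dilation}, we obtain
\begin{gather*}
\ve^{-1/2}\big(Z^\ve,\psi^\ve(t)-\psi(t)\big)=q(t)\,(W_1b,\rho*G-G)+J^\ve(t)+O(\ve^{s-1/2}),\\
J^\ve=\Gamma\big(\bar b_\ve(u_0^\ve-u_0)\big)-8^{-1/2}K[\bar b_\ve\bar\beta_\ve]*\big(F(q^\ve)-F(q)\big),
\end{gather*}
where $\bar b\bar\beta$ is extended to an even function. By \eqref{trace}, \eqref{Kb} and Proposition \ref{p:charge}, $\|J^\ve\|_{L^4(0,T)}=O(\ve^{1/2})$. So $J^\ve\to0$ almost everywhere along a subsequence. Hence the lower limit is at least $|q(t)|\,|(W_1b,\rho*G-G)|$ for almost every $t$. Since $q$ is continuous and $W_1$ is unitary, taking the supremum over $t$ and $b$ completes the proof.
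\end{proof}

\begin{remark}\label{r:standing}
Let $\ga<0$ and $\mu>0$. For $\ve\ge0$ put $\lambda=1+\ve$, and define $A>0$ by $|\ga|A^{2\mu}\tilde K_\ve(-\lambda)=1$. Then
\[
u^\ve(t,k)=-\sqrt8\,F(A)\,e^{i\lambda t}\,\frac{\bar\beta_\ve(k)}{k^2+\lambda}
\]
solves \eqref{ueq}, and for $\ve=0$ it is a standing wave of \eqref{limit}. Here $\|\psi_0^\ve-\rho^\ve*\psi_0\|=O(\ve)$, but $\|\psi^\ve(t)-\psi(t)\|\to2\|\psi_0\|$ at $t=\pi/\ve$. So \eqref{main} fails for $T=\infty$.
\end{remark}

\subsection{The blow-up time}
We use the following result of \cite[Section 3]{CFNT}; see also \cite[Section 3]{T}. For $\psi_0\in\DD$, as long as the charge stays bounded, the solution is continuous with values in $\DD$, is $C^1$ with values in $L^2$, and conserves the energy
\[
E=\|\nabla\phi\|^2+\frac\ga{\mu+1}|q|^{2\mu+2}.
\]
By Proposition \ref{p:reg}, this applies on the whole of $[0,T^*)$.

\begin{lemma}\label{l:limit}
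If $\mu>1$, $\psi_0\in\DD$ and $T^*<\infty$, then $\psi(t)$ converges in $L^2$ as $t\uparrow T^*$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is radial, so that $\|\nabla\phi\|=\|\Psi'\|$. Fix a smooth function $A$ on $[0,\infty)$ which equals $r^2$ near $0$, is constant for large $r$, and satisfies $A''\le2$. For small $h>0$ put $A_h(r)=hA(r/\sqrt h)$ and $\mathcal V(t)=\int A_h|\Psi|^2\dd r$. Then $|\mathcal V|\le Ch$. From \eqref{halfline} we get $\dot{\mathcal V}=2\Im\int A_h'\bar\Psi\Psi'$ and
\begin{align*}
\ddot{\mathcal V}&=-2\Re\int\bar\Psi''\,(2A_h'\Psi'+A_h''\Psi)
=4\int A_h''|\Psi'|^2+4\ga|q|^{2\mu+2}-\int A_h^{(4)}|\Psi|^2\\
&\le8E-4|\ga|\frac{\mu-1}{\mu+1}|q|^{2\mu+2}+\frac Ch .
\end{align*}
We integrate against $(2h-|t-T^*+3h|)_+$. The left side becomes a second difference of $\mathcal V$, which is $O(h)$. Therefore
\[
\int_{T^*-4h}^{T^*-2h}|q|^{2\mu+2}\dd t\le C .
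\]
By H\"older's inequality and dyadic summation, $\int_{T^*-4h}^{T^*}|q|^2\dd t\le Ch^{\mu/(\mu+1)}$. Moreover, there is $t_h\in[T^*-4h,T^*-2h]$ with $|q(t_h)|^{2\mu+2}\le C/h$. By conservation of energy, $\|\nabla\phi(t_h)\|^2\le C/h$.

Since $\mu>1$, we can fix $\frac12<\vartheta<\frac\mu{\mu+1}$. Let $P$ be the Fourier projection on the ball of radius $N=h^{-\vartheta}$. As $h\to0$,
\[
\|(1-P)\psi(t_h)\|^2\le CN^{-2}\|\nabla\phi(t_h)\|^2+CN^{-1}|q(t_h)|^2\to0 .
\]
Equation \eqref{limit} gives $i\partial_t\psi=-\Delta\psi-q\de_0$. By Plancherel's theorem in time, uniformly in $t_h\le t<T^*$,
\begin{align*}
\big\|P\big(U(-t)\psi(t)-U(-t_h)\psi(t_h)\big)\big\|^2&=C\int_0^Nk^2\Big|\int_{t_h}^te^{ik^2t'}q(t')\dd t'\Big|^2\dd k\\
&\le CNh^{\mu/(\mu+1)}\to0 .
\end{align*}
Conservation of mass now shows that $\|(1-P)\psi(t)\|\to0$ uniformly on the same interval. Hence $U(-t)\psi(t)$ is Cauchy in $L^2$ as $t\uparrow T^*$.
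\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
Let $\mu=1$. Each $\psi^\ve$ is continuous on $[0,T^*]$. Uniform convergence would therefore make the orbit of $\psi$ precompact in $L^2$, contrary to Proposition \ref{p:local}.

Let $\mu>1$ and $\de>0$. By Lemma \ref{l:limit} there is $\chi\in C_c^\infty(\RE^3\setminus\{0\})$ such that $\|\psi(t)-\chi\|<\de$ for all $t$ close to $T^*$. Conservation of mass gives $|q^\ve|\le C\ve^{-1/2}$, while $(\chi,\rho^\ve)=O(\ve^n)$ for every $n$. So by \eqref{scaled},
\[
\frac{\mathrm d}{\mathrm dt}\|\psi^\ve(t)-\chi\|^2=-2\frac{\mathrm d}{\mathrm dt}\Re(\chi,\psi^\ve(t))\le C_\chi .
\]
Choose $T<T^*$ such that $C_\chi(T^*-T)<\de^2$ and $\|\psi(t)-\chi\|<\de$ on $[T,T^*)$. By Theorem \ref{t:main} i) with $s=s_c$, $\psi^\ve\to\psi$ uniformly on $[0,T]$. Hence $\|\psi^\ve(t)-\chi\|^2\le2\de^2$ on $[T,T^*)$ for small $\ve$. It follows that $\limsup_{\ve\to0}\sup_{t<T^*}\|\psi^\ve(t)-\psi(t)\|\le3\de$.
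\end{proof}

\section{Convergence to the free dynamics}\label{s:free}

We assume the hypotheses of Theorem \ref{t:free}, and again we may take radial data. We rescale \eqref{ueq} by setting
\[
v(\tau,k)=\ve^{-1/2}u^\ve(\ve^2\tau,k/\ve),\qquad b_n=k^{2n}\bar\beta/\|\beta\|,\qquad a=(b_0,v),\qquad B=\sqrt8\,\|\beta\| .
\]
A dot now denotes the derivative in $\tau$. We have $q^\ve(\ve^2\tau)=B\ve^{-1/2}a(\tau)$ and
\begin{equation}\label{veq}
i\dot v=k^2v+\Omega\,a\,b_0,\qquad\Omega=\lambda|a|^{2\mu},\qquad\lambda=\ga B^{2\mu+2}\ve^{1-\mu}.
\end{equation}
In particular $a\in C^1$ and $i\dot a=(b_1,v)+\Omega a$.

Put $v_0=v(0)$, $\alpha=|a(0)|$ and $\Lambda=|\lambda|\alpha^{2\mu}$. Since $0\le H_\ve\le-\Delta$, the L\"owner--Heinz inequality gives $\|k^su_0^\ve\|\le\|(-\Delta)^{s/2}\psi_0^\ve\|\le C$. Also $k^{-s}b_0\in L^2$, and $\Lambda\alpha^2=|\ga|\ve^2|q^\ve(0)|^{2\mu+2}$. Together with \eqref{large}, this yields
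\begin{equation}\label{sizes}
\|k^sv_0\|+\alpha\le C\ve^s,\qquad\Lambda\alpha^2\ge|\ga|\ve^{2s-\kappa},\qquad\Lambda\ge c\,\ve^{-\kappa}.
\end{equation}
The next proposition says that $a$ keeps rotating at a frequency of size $\Lambda$ for the whole time $T\ve^{-2}$.

\begin{proposition}\label{p:trap}
For small $\ve$ one has $\alpha/2\le|a|\le2\alpha$ on $[0,T\ve^{-2}]$. On this interval there is a real $C^1$ function $\ome=\Omega+O(1)$ such that $y=i\dot a-\ome a$ satisfies
\begin{equation}\label{trap}
|\dot\ome|+|\dot\Omega|\le C\Lambda|y|/\alpha,\qquad\|y\|_{L^2}\le C\ve^s .
\end{equation}
\end{proposition}
\begin{proof}
We work on an interval $[0,\tau_1]\subset[0,T\ve^{-2}]$ on which $\alpha/2\le|a|\le2\alpha$, so that $|\Omega|$ is comparable with $\Lambda$. Constants do not depend on $\tau_1$.

\emph{Step 1: modulation.} Fix an integer $N\ge1/\kappa$. For large real $|\ome|$ set
\[
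R(\ome)=\sum_{n=0}^N\frac{(b_0,b_n)}{\ome^{n+1}},\qquad\Phi_\ome=\frac1{R(\ome)}\sum_{n=0}^N\frac{b_n}{\ome^{n+1}} .
\]
Then $1/R=\ome+O(1)$ and $(1/R)'\to1$ as $|\ome|\to\infty$. So the equation $\Omega R(\ome)=1$ defines a real $C^1$ function $\ome=\Omega+O(1)$ with $|\dot\ome|\le2|\dot\Omega|$. For this function,
\[
(b_0,\Phi_\ome)=1,\qquad(\ome-k^2)\Phi_\ome=\Omega\,(b_0-\ome^{-N-1}b_{N+1}).
\]
Since $\frac{\mathrm d}{\mathrm d\tau}|a|^2=2\Im(\bar ay)$, the first bound in \eqref{trap} holds.

Let $\eta=v-a\Phi_\ome$. Then $(b_0,\eta)=0$, and by \eqref{veq}
\[
i\dot\eta=k^2\eta-y\,\Phi_\ome-ia\dot\ome\,\partial_\ome\Phi_\ome+a\,\Omega\,\ome^{-N-1}b_{N+1}.
\]
The coefficients of $\Phi_\ome$ with respect to $b_0,\dots,b_N$ are analytic in $1/\ome$. Those of $\Phi_\ome-b_0$ are thus $O(\Lambda^{-1})$, and those of $\partial_\ome\Phi_\ome$ are $O(\Lambda^{-2})$. Hence
\begin{equation}\label{eta}
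i\dot\eta=k^2\eta-y\,b_0+\sum_{n=0}^{N+1}c_n(\tau)b_n,\qquad|c_n|\le C\Lambda^{-1}|y|+C\alpha\Lambda^{-N}.
\end{equation}
Since $\Lambda^{-N}\le C\ve$ and $\tau_1\le T\ve^{-2}$, we get
\begin{equation}\label{cn}
\|c_n\|_{L^2(0,\tau_1)}\le C\Lambda^{-1}\|y\|_{L^2(0,\tau_1)}+C\ve^s .
\end{equation}

\emph{Step 2: local decay.} Let $L_n=\frac18K[\bar b_0b_n]$ and $h=\one_{(0,\infty)}\Gamma(\bar b_0\eta(0))$. Duhamel's formula for \eqref{eta} and the constraint $(b_0,\eta)=0$ give
\begin{equation}\label{volterra}
L_0*y=\sum_nL_n*c_n-h\qquad\text{on }[0,\tau_1].
\end{equation}
By \eqref{Kb} and an integration by parts in $x$, for $\Im z\ge0$ we have
\[
|\tilde L_n(z)|\le C(|z|^{1/2}+|z|)^{-1}.
\]
The same formula shows that $\sqrt z\,\tilde L_0(z)$ is continuous on the closed upper half-plane and nonzero at $z=0$, and that $z\tilde L_0(z)\to-1$ at infinity. Moreover $\tilde L_0$ has no zeros. Indeed, it is positive for $z<0$, it has positive imaginary part for $\Im z>0$, and
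\[
\Im\tilde L_0(k^2+i0)=\frac\pi{2k}|b_0(k)|^2>0\qquad\text{for }k>0 .
\]
This is the only place where the assumption on $\hat\rho$ is used. It follows that
\[
|\tilde L_0(z)|^{-1}\le C(|z|^{1/2}+|z|)\le C(|z|^{1/4+s/2}+|z|),\qquad|\tilde L_n(z)/\tilde L_0(z)|\le C .
\]

By \eqref{sizes}, $\|k^s\eta(0)\|\le C\ve^s$. Also $h(0+)=(b_0,\eta(0))=0$, so $h$ has no jump at the origin. As $b_0$ decays rapidly, \eqref{trace} gives
\[
\|h\|_{\dot H^{1/4+s/2}}+\|\dot h\|_{L^2}\le C\ve^s .
\]
Since $h$ vanishes for $\tau<0$, the functions $z^{1/4+s/2}\tilde h$ and $z\tilde h$ lie in the Hardy space of the upper half-plane, with norms $O(\ve^s)$.

Extend the $c_n$ by zero outside $[0,\tau_1]$. By the bounds above and the Paley--Wiener theorem, $(\sum_n\tilde L_n\tilde c_n-\tilde h)/\tilde L_0$ is the transform of a function $y_1\in L^2(0,\infty)$ with
\[
\|y_1\|_{L^2}\le C\ve^s+C\sum_n\|c_n\|_{L^2}.
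\]
This function solves \eqref{volterra}. The kernel $L_0$ is smooth on $[0,\infty)$ with $L_0(0)=i$, so differentiation turns \eqref{volterra} into a Volterra equation of the second kind. Hence $y=y_1$ on $[0,\tau_1]$. Using \eqref{cn} and $\Lambda\to\infty$, we conclude that
\begin{equation}\label{ybound}
\|y\|_{L^2(0,\tau_1)}+\sum_n\|c_n\|_{L^2(0,\tau_1)}\le C\ve^s .
\end{equation}

\emph{Step 3: trapping.} Let $\zeta=v-e^{-ik^2\tau}v_0$. By \eqref{eta},
\[
\zeta=a\Phi_\ome-e^{-ik^2\tau}a(0)\Phi_{\ome(0)}+i\int_0^\tau e^{-ik^2(\tau-\tau')}\Big(y\,b_0-\sum_nc_nb_n\Big)\dd\tau' .
\]
By \eqref{trace}, $\|k^{1/2}\tilde g(k^2)\|\le C\|g\|_{L^2}$ for every $g$. So \eqref{sizes} and \eqref{ybound} give $\|k\zeta\|+\|k^{2-s}\zeta\|\le C\ve^s$.

The energy of $v$ may be infinite, but the quantity
\[
\|k\zeta\|^2+2\Re(k^2\zeta,e^{-ik^2\tau}v_0)+\frac\lambda{\mu+1}|a|^{2\mu+2}
\]
is finite and constant. Indeed, by \eqref{veq} the derivative of the first two terms is $-2\Omega\Im(\bar a\,(b_1,v))$, and that of the last term is its opposite. Since $\zeta(0)=0$, we obtain from \eqref{sizes}
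\[
|\lambda|\,\big||a|^{2\mu+2}-\alpha^{2\mu+2}\big|\le C\ve^{2s}\le C\ve^\kappa|\lambda|\alpha^{2\mu+2}.
\]
Thus $|a|=\alpha(1+O(\ve^\kappa))$ on $[0,\tau_1]$. By continuity we may take $\tau_1=T\ve^{-2}$ when $\ve$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Let $Q^\ve=q^\ve-\frac\ve\ell F(q^\ve)$, so that $i\partial_t\psi^\ve=-\Delta\psi^\ve-Q^\ve\rho^\ve$. Since $\ome a=i\dot a-y$, we have
\[
Q^\ve(\ve^2\tau)=\ve^{-1/2}P\,(i\dot a-y),\qquad P=\frac1\ome\Big(B-\frac\Omega{\ell B}\Big).
\]
By Proposition \ref{p:trap}, $|P|\le C$ and $|\dot P|\le C|y|/\alpha$. An integration by parts and the Cauchy--Schwarz inequality give
\[
\sup_{t\le T}\Big|\int_0^tQ^\ve\dd t'\Big|\le C\ve^{3/2}\big(\alpha+\|y\|_{L^1(0,T\ve^{-2})}\big)\le C\ve^{1/2+s}.
\]
For $\chi\in\mathcal S(\RE^3)$, the function $t\mapsto(U(t)\chi,\rho^\ve)$ is bounded in $C^1$, uniformly in $\ve$. A second integration by parts therefore shows that
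\[
\big(\chi,U(-t)\psi^\ve(t)-\psi_0^\ve\big)=i\int_0^t(U(t')\chi,\rho^\ve)\,Q^\ve(t')\dd t'\to0
\]
uniformly on $[0,T]$. By density, the left side also tends to zero uniformly for $\chi=\psi_0$. Conservation of mass then gives
\[
\|\psi^\ve(t)-U(t)\psi_0\|^2=\|\psi_0^\ve\|^2+\|\psi_0\|^2-2\Re\big(\psi_0,U(-t)\psi^\ve(t)\big)\to0
\]
uniformly on $[0,T]$.
\end{proof}

\end{document}
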